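\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{A direct solution of the conjugacy problem in $\out(F_m)$ for non-growing polynomial restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Bartlett's theorem that conjugacy is decidable among outer automorphisms of a free group that have finite order on their polynomial subgroups.
The proof does not use the Dahmani--Touikan reduction.
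We bound the isomorphisms on the rigid pieces of a mapping torus by linear programming, and then assemble them by solving Whitehead problems in virtually free groups.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Context}

No algorithm is known that decides conjugacy in $\out(F_m)$ for all $m$.
There are solutions for elements of finite order \cite{Khr95}, irreducible elements \cite{Sel95,Los96}, linearly growing elements \cite{KLV01}, atoroidal elements \cite{Dah16}, unipotent polynomially growing elements \cite{FH19}, and for $m=3$ \cite{DFMT23}.

Several of these solutions compare mapping tori.
In this way, Dahmani and Touikan \cite{DT21} reduced the problem to four conditions on the mapping tori of the polynomial subgroups.
Their algorithm computes JSJ decompositions, performs two sequences of Dehn fillings, and solves the isomorphism problem for the resulting hyperbolic groups.
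Bartlett \cite{Bar25} verified the four conditions when the polynomial restrictions have finite order.
The longest part of that verification is the construction of congruences separating torsion.

\subsection*{Main result}

We give a new proof of Bartlett's theorem (see Theorem \ref{t_conj}).

\begin{introtheorem}\label{t_A}
Let $F$ be a free group of finite rank.
Given two outer automorphisms of $F$ that have finite order on each of their polynomial subgroups, one can decide whether they are conjugate in $\out(F)$.
\end{introtheorem}

The argument replaces both the reduction theorem and the verification of its hypotheses.
It uses no Dehn filling, congruences, conjugacy separability or effective coherence, and no prior algorithm for computing JSJ decompositions.

The main idea is that the Bestvina--Paulin argument \cite{Bes88,Pau91} is already effective.
That argument bounds the embeddings of a rigid group, because unbounded embeddings would converge to an action on an $\R$-tree.
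We describe such an action by countably many linear inequalities between distances.
If there is no action, then finitely many of the inequalities are inconsistent, even when a small error is allowed.
We find them by search, and the size of the error gives the bound.

Besides basic facts on hyperbolic spaces and relatively hyperbolic groups, we quote three theorems.
Theorem \ref{t_relhyp} is the relative hyperbolicity of mapping tori.
Theorem \ref{t_GL} collects existence results from JSJ and Rips theory, which serve only to show that a search stops.
Theorem \ref{t_DG} solves the marked isomorphism problem for virtually free groups.
These tools also underlie the earlier proof.

The outline, with finite lists at rigid vertices, Whitehead problems at the other vertices and linear algebra for the twists, comes from \cite{Sel95,DGr08,Dah16,DT21}.
There the lists are obtained by solving equations in groups or by Dehn filling.
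Our use of compactness is related to \cite{CM87} and to the openness of the fixed point property for $\R$-trees \cite{Sta09}.
The idea of applying Theorem \ref{t_DG} to a central quotient is taken from \cite{Bar25}.

Section \ref{s_prelim} describes the splittings that we use.
Section \ref{s_lists} produces the finite lists, and Section \ref{s_wh} solves the Whitehead problem.
Section \ref{s_conj} deals with cyclic edge groups and proves Theorem \ref{t_A}.

\section{Preliminaries}\label{s_prelim}

\subsection{Mapping tori and Peripheral families}\label{ss_mt}

Let $F$ be free of rank $m$.
We assume $m\geq 2$, since otherwise $\out(F)$ has at most two elements.
A subgroup $P\leq F$ is \emph{polynomial} for $\Phi\in\out(F)$ if some representative of a positive power of $\Phi$ preserves $P$ and is polynomially growing on it.
The maximal polynomial subgroups are finitely generated and malnormal, and they form finitely many conjugacy classes \cite[Proposition 1.4]{Lev09}.
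Let $\mathcal A$ be the class in Theorem \ref{t_A}: we have $\Phi\in\mathcal A$ if each polynomial subgroup is fixed pointwise by a representative of a positive power of $\Phi$.

Throughout, $[\varphi]$ and $[\varphi']$ belong to $\mathcal A$, and
\[
G=F\rtimes_\varphi\gen{t},\qquad G'=F\rtimes_{\varphi'}\gen{t'},
\]
with the convention $txt^{-1}=\varphi(x)$.
Statements about $G$ apply equally to $G'$.
These groups are torsion-free and finitely presented, and they have solvable word problem.
The \emph{height} $\chi(g)\in\Z$ of an element is its exponent sum in $t$ or $t'$.

A height-preserving homomorphism $f:G\to G'$ amounts to an endomorphism $\theta=f|_F$ and an element $f(t)=wt'$, with $w\in F$, such that $\theta\varphi(x)=w\,\varphi'\theta(x)\,w^{-1}$ for all $x\in F$.
Hence \emph{$[\varphi]$ and $[\varphi']$ are conjugate if and only if there is a height-preserving isomorphism $G\to G'$.}
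Since $F$ is Hopfian, $f$ is an isomorphism as soon as it is onto, that is, as soon as $\theta(F)=F$.
So the word problem and Nielsen reduction let us test whether a map given on generators is a height-preserving isomorphism.

\begin{defi}
A subgroup $B\leq G$ is \emph{non-growing} if $B=P\rtimes\gen{s}$, where $P\leq F$ is finitely generated (possibly trivial) and $\chi(s)>0$, and if $B$ has a central element $z$ of positive height.
It is always given together with $s$, $z$ and a basis of $P$.

A \emph{peripheral family} is a finite, possibly empty, family of non-growing subgroups relative to which $G$ is hyperbolic.
\end{defi}

\begin{theorem}[\cite{GaL07,Gho23,DL22}]\label{t_relhyp}
The group $G$ is hyperbolic relative to its polynomial sub-mapping tori, that is, to representatives of the conjugacy classes of the normalizers $N_G(P)=P\rtimes\gen{s}$ of the non-trivial maximal polynomial subgroups $P$.
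\end{theorem}

These normalizers are non-growing.
If $P$ is cyclic, then $s^2$ is central.
Otherwise, as $[\varphi]\in\mathcal A$, some $z$ of positive height centralizes $P$.
The commutator $[z,s]$ lies in $P$ and centralizes $P$, so it is trivial and $z$ is central.
Thus Theorem \ref{t_relhyp} provides a peripheral family, which we call $\mathcal P_0$.

A finite family of non-growing subgroups has a \emph{cusped graph} $X$, obtained from a Cayley graph of $G$ by attaching a combinatorial horoball to each coset of each member \cite[Section 3]{GM08}.
It is locally finite, its balls are computable, and it is hyperbolic exactly when the family is peripheral.
We measure hyperbolicity by an integer $\delta\geq1$ such that, for all $x,y,u,v\in X$,
\[
d(x,y)+d(u,v)\leq\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+2\delta .
\]
An element or subgroup is \emph{parabolic} if it is conjugate into a member of the family.
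We use the following standard facts about a peripheral family \cite{Bow12,Osi06}.
\begin{itemize}
\item The family is malnormal, and parabolic elements are not loxodromic on $X$.
\item A non-trivial, non-parabolic element is loxodromic, and its centralizer is infinite cyclic. Adding this centralizer to the family preserves relative hyperbolicity \cite[Corollary 1.7]{Osi06}.
\item If $d(x,g^2x)>d(x,gx)+2\delta$ for some $x$, then $g$ is loxodromic \cite[Chapter 9, Lemma 2.2]{CDP90}.
\end{itemize}
By the second fact, any finite set of elements of non-zero height can be made parabolic by enlarging $\mathcal P_0$ to another peripheral family.

Call a subgroup of $G$ \emph{elementary} if its centralizer is non-trivial.
This notion does not refer to a peripheral family, and isomorphisms $G\to G'$ preserve it.

\begin{lem}\label{l_periph}
The peripheral families of $G$ can be enumerated, each with a hyperbolicity constant $\delta$.
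Given one of them, the following hold.
\begin{enumerate}
\item Each $g\neq1$ lies in a unique maximal elementary subgroup $E(g)$. It is conjugate to a member of the family if $g$ is parabolic, and it is cyclic otherwise. In particular, a subgroup is elementary if and only if it is cyclic or parabolic.
\item One can decide whether a finite tuple generates an elementary subgroup, and whether it is conjugate into a given member of the family.
\item If $\gen{S}$ is non-elementary and $p\in X$, then for some $s\in S$ every geodesic $[p,sp]$ meets the Cayley graph of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The data describing a non-growing subgroup can be checked, so for the enumeration we need only certify that $X$ is hyperbolic (compare \cite{DGu13}).
The graph $X$ becomes simply connected when we fill its loops of length at most $\ell$, where $\ell\geq5$ bounds the lengths of the relators of $G$.
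Gromov's local-to-global theorem \cite[Theorem A.1]{Cou14} gives a universal constant $c$ such that, if $\delta_0\geq\ell$ and all balls of radius $c\delta_0$ are $\delta_0$-hyperbolic, then $X$ is $c\delta_0$-hyperbolic.
Balls far from the Cayley graph lie in horoballs, which are hyperbolic with a universal constant \cite[Theorem 3.8]{GM08}.
The remaining balls centered at vertices form finitely many orbits.
So we test these balls for larger and larger $\delta_0$.

(1) Let $E(g)$ be the conjugate of a member that contains $g$ if $g$ is parabolic, and the centralizer of $g$ otherwise.
By the facts above, commuting non-trivial elements have the same $E$.
Hence every elementary subgroup containing $g$ lies in $E(g)$.
The group $E(g)$ is itself elementary, since it has non-trivial center.

(2) We may assume that some entry $g$ is non-trivial.
Search both for a conjugate of a member containing $g$ and for an $n$ with $d(1,g^{2n})>d(1,g^n)+2\delta$.
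Exactly one search succeeds.
We then know $E(g)$ as the centralizer of an explicit element, namely a conjugate of some $z$, or $g$ itself.
So we can test whether the other entries lie in $E(g)$.

(3) Otherwise $p$ and all the points $sp$ lie in one open horoball. Then $\gen{S}$ preserves this horoball and is parabolic.
\end{proof}

\subsection{Decompositions}

\begin{defi}
A subgroup $R\leq G$ is \emph{rigid} relative to subgroups $C_i\leq R$ if it fixes a point whenever it acts isometrically on an $\R$-tree with elementary arc stabilizers and with each $C_i$ fixing a point.

A \emph{decomposition} of $G$ is a splitting as a finite bipartite graph of finitely generated groups, with black and white vertices, such that:
\begin{itemize}
\item the black vertex groups form a peripheral family;
\item the white vertex groups are non-elementary and the edge groups are non-trivial;
\item no cyclic black vertex of valence one has the same group as its edge.
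\end{itemize}
It is \emph{rigid} if each white vertex group is rigid relative to its incident edge groups.
\end{defi}

We regard the vertex groups as subgroups $G_v\leq G$.
An edge $e$ from a white vertex $w$ to a black vertex $b$ carries a subgroup $C_e\leq G_w$ and an element $t_e\in G$ with $t_e^{-1}C_et_e\leq G_b$, where $t_e=1$ on a spanning tree.

Decompositions can be enumerated.
Indeed, we can list all finite data of this shape, with words witnessing the inclusions.
The fundamental group of such a graph of groups is finitely generated and recursively presented, and $G$ is finitely presented.
So if the natural map from it to $G$ is an isomorphism, a search finds the inverse.
The three conditions are then certified by Lemma \ref{l_periph} and by comparing heights.

To show that a rigid decomposition exists, we use the following results of Guirardel and Levitt.

\begin{theorem}\label{t_GL}
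Let $H$ be a finitely generated torsion-free group, hyperbolic relative to a finite family $\mathcal P$ of finitely generated proper subgroups.
Here ``elementary'' means cyclic or parabolic.
\begin{enumerate}
\item[(a)] \cite[Section 3.3]{GL15} If $H$ is one-ended, it acts minimally on a bipartite tree (possibly a point), relative to $\mathcal P$ and with finitely generated edge stabilizers, as follows.
The black stabilizers are pairwise distinct maximal elementary subgroups.
Each white stabilizer is non-elementary. Either it is elliptic in every splitting of $H$ over elementary subgroups relative to $\mathcal P$, or it is the fundamental group of a compact hyperbolic surface and its incident edge groups are cyclic.
\item[(b)] \cite[Section 3.2]{GL15} A vertex group of a minimal splitting of $H$ over parabolic subgroups, relative to $\mathcal P$, is relatively quasiconvex. It is therefore hyperbolic relative to its non-trivial intersections with the conjugates of the members of $\mathcal P$, taken up to conjugacy \cite[Theorem 9.1]{Hru10}.
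\item[(c)] \cite[Corollary 9.10]{GL15} If $H$ acts on an $\R$-tree with no global fixed point, with elementary arc stabilizers and with each member of $\mathcal P$ fixing a point, then $H$ splits non-trivially over an elementary subgroup relative to $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{p_exists}
The group $G$ has a rigid decomposition.
\end{prop}

\begin{proof}
If $G$ is elementary, then $\mathcal P_0=\{G\}$ and we take a single black vertex.
Assume that it is not.
Then the normal subgroup $F$ is non-elementary, by malnormality.

Consider a non-trivial minimal $G$-tree with elementary edge stabilizers.
If $F$ fixed a point, it would fix the whole tree by normality, and so be elementary.
Hence $F$ has a unique minimal subtree, which by normality is the whole tree.
As $F$ is finitely generated, it has finitely many orbits of edges.
So every edge stabilizer contains an element of non-zero height.
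In particular $G$ is one-ended.

Let $T$ be the tree given by (a) for $\mathcal P_0$.
As observed in \cite{Dah16}, it has no surface vertex.
Indeed, the edge groups at such a vertex $v$ would be cyclic of non-zero height, so they would meet $F$ trivially.
Then $G_v\cap F$ would be a free factor of $F$, hence finitely generated.
But the kernel of a non-zero homomorphism from a hyperbolic surface group to $\Z$ is not finitely generated.

A member $B$ of $\mathcal P_0$ that is not a black stabilizer lies in a white stabilizer.
For each such $B$, attach to $T/G$ a black leaf whose vertex and edge groups are $B$.
Up to conjugacy, the black groups are now the members of $\mathcal P_0$ and some pairwise non-conjugate groups $E(g)$, with $g$ loxodromic of non-zero height.
They form a peripheral family.
As $T$ is minimal, we have a decomposition.

Let $R$ be a white stabilizer.
A non-trivial element of $R$ fixes at most one black vertex, by Lemma \ref{l_periph}(1), and that vertex is then adjacent to the vertex of $R$.
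So (b), applied to $T$ and the new family, shows that $R$ is hyperbolic relative to its incident edge groups in the decomposition.
If $R$ were not rigid, then by (c) it would split over an elementary subgroup relative to these edge groups.
Refining the decomposition by this splitting would contradict the ellipticity in (a).
\end{proof}

\section{Finite lists for rigid subgroups}\label{s_lists}

The next theorem is the effective form of the Bestvina--Paulin argument.

\begin{theorem}\label{t_lists}
There is a procedure whose input is a finite set $S\subset G$ generating a non-elementary subgroup $R$, finitely many finitely generated subgroups $C_i\leq R$, and a peripheral family of $G'$, with the following properties.
\begin{enumerate}
\item If it stops, it outputs a finite list of maps $S\to G'$. Every isomorphism $f:G\to G'$ for which all $f(C_i)$ are parabolic has a conjugate whose restriction to $S$ is in the list.
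\item It stops if $R$ is rigid relative to the $C_i$.
\end{enumerate}
\end{theorem}

\subsection{An inequality in the cusped graph}

We first put the usual commutator count of \cite{Pau91} (see \cite{BS08} for the relative case) in the form of a linear inequality.

\begin{lem}\label{l_K}
From a peripheral family of $G$ one can compute an integer $K\geq2\delta$ with the following property.
If $\gen{g,h}$ is non-elementary, and $g$ and $h$ move both $x\in X$ and $y\in X$ by at most $D$, then $d(x,y)\leq K(D+1)$.
\end{lem}

\begin{proof}
We write $O(\delta)$ for quantities bounded by a universal multiple of $\delta$.
Let $\gamma$ be a geodesic from $x$ to $y$, parametrized by arc length.
Let $a$ be an isometry moving $x$ and $y$ by at most $\Delta$, and let $\gamma(\tau)$ be at least $2\Delta+O(\delta)$ from both ends.
Since quadrilaterals are thin, $a\gamma(\tau)$ is $O(\delta)$-close to $\gamma$.
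Comparing distances to $ax$ shows that it is $O(\delta)$-close to $\gamma(\tau+\tau_a)$, where $\tau_a=d(x,y)-d(ax,y)\in[-\Delta,\Delta]$.
These shifts cancel in a commutator.
So if a point is $O(\delta)$-close to $\gamma$ and at least $10\Delta+O(\delta)$ from both ends, then the commutator of two such isometries moves it by at most $r=O(\delta)$.
Compute the number $N$ of elements of $G$ in the ball of radius $r$ about $1$ in $X$.

Suppose that $d(x,y)\geq22ND+O(\delta)$, and let $p$ be the midpoint of $\gamma$.
By Lemma \ref{l_periph}(3), some vertex $q\in G$ is within distance $1$ of $[p,gp]$ or $[p,hp]$.
It is $O(\delta)$-close to $\gamma$ and within $D+O(\delta)$ of $p$.
Taking $\Delta=ND$, we see that the $N+1$ commutators $[g^i,h]$, $0\leq i\leq N$, move $q$ by at most $r$.
So two of them are equal, and $h$ commutes with a non-trivial power of $g$.
Then $\gen{g,h}$ is elementary, a contradiction.
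\end{proof}

\subsection{Linear programming and Compactness}

\begin{proof}[Proof of Theorem \ref{t_lists}]
Let $X'$ be the cusped graph of $G'$, and let $K$ be its constant from Lemma \ref{l_K}.
Let $M$ be the set of all formal expressions built from elements of $R$ with a binary symbol $x*y$, to be read as ``the midpoint of $x$ and $y$''.
The group $R$ acts freely on $M$, by left multiplication on $R$ and by the rule $g(x*y)=gx*gy$.

Take real unknowns $d(x,y)$ for $x,y\in M$.
For a finite set $A\subset R$, write $D_A(x)=\max_{a\in A}d(x,ax)$.
For $\epsilon\geq0$, let $\Sigma(\epsilon)$ be the following system, in which $x,y,u,v$ range over $M$.
\begin{enumerate}
\item[(i)] $d$ is an $R$-invariant pseudometric, and $d(x,x*y)=d(x*y,y)=\frac12d(x,y)$.
\item[(ii)] $d(x,y)+d(u,v)\leq\max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+\epsilon$.
\item[(iii)] $D_S(1)=1$ and $D_S(x)\geq1-\epsilon$.
\item[(iv)] $d(1,g^2)\leq d(1,g)+\epsilon$ for all $g\in\bigcup C_i$.
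\item[(v)] $d(x,y)\leq K\max\{D_{\{g,h\}}(x),D_{\{g,h\}}(y)\}+\epsilon$ for all $g,h\in R$ with $\gen{g,h}$ non-elementary.
\end{enumerate}
By Lemma \ref{l_periph}(2) we can enumerate these countably many conditions, in an order independent of $\epsilon$.
Let $\Sigma_n$ consist of the first $n$ conditions of $\Sigma(1/n)$.
It is a finite Boolean combination of linear inequalities with rational coefficients, so we can decide whether it has a solution.

The procedure looks for an $n$ such that $\Sigma_n$ has no solution.
It then outputs all maps from $S$ to the elements of $G'$ within distance $3nK+2$ of $1$ in $X'$.

\paragraph{The list is complete.}
Let $R$ act on $X'$ through an isomorphism $f$ as in the statement.
Choose $o\in X'$ at which $\lambda=\max_{s\in S}d_{X'}(o,f(s)o)$ is within $1$ of its infimum over $X'$.
Since $R$ acts freely on $M$, induction on expressions gives an equivariant map $M\to X'$ that sends $1$ to $o$ and sends $x*y$ to a midpoint of the images of $x$ and $y$.

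Suppose that $\lambda\geq nK$.
The pull-back of $d_{X'}/\lambda$ solves $\Sigma(K/\lambda)$.
Indeed, (i)--(iii) hold by construction, (iv) holds because parabolic elements are not loxodromic, and (v) is Lemma \ref{l_K}.
Since $K/\lambda\leq1/n$, it solves $\Sigma_n$, which is impossible.
Hence $\lambda<nK$.
By Lemma \ref{l_periph}(3), some vertex $a\in G'$ is within $\lambda+1$ of $o$.
Then $d_{X'}(1,a^{-1}f(s)a)\leq3\lambda+2$ for all $s\in S$.

\paragraph{The procedure stops if $R$ is rigid.}
Suppose that every $\Sigma_n$ has a solution $d_n$.
Each unknown is bounded, independently of $\epsilon$, by finitely many of the conditions in (i) together with $D_S(1)=1$.
So a diagonal subsequence of $(d_n)$ converges to a solution $d$ of $\Sigma(0)$.
Let $T$ be the completion of the metric space associated with $(M,d)$.
By (i), any two points of $M$ are joined by a geodesic in $T$, so $T$ is connected.
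By (ii), $T$ is $0$-hyperbolic.
Thus $T$ is an $\R$-tree on which $R$ acts isometrically.

Conditions (iii) and (v) extend to $T$ by continuity.
By (iii), $R$ has no global fixed point.
By (iv), every element of $C_i$ is elliptic, so the finitely generated group $C_i$ fixes a point.
By (v), any two elements fixing a common non-degenerate arc generate an elementary subgroup, so arc stabilizers are elementary by Lemma \ref{l_periph}(1).
Hence $R$ is not rigid relative to the $C_i$.
\end{proof}

\section{Mixed Whitehead problem}\label{s_wh}

At the black vertices we use the virtually free case of a theorem of Dahmani and Guirardel.

\begin{theorem}[{\cite[Theorem 8.1]{DGu11}}]\label{t_DG}
Given finite presentations of virtually free groups $V$ and $V'$, and finite tuples $Y_1,\dots,Y_r$ in $V$ and $Y'_1,\dots,Y'_r$ in $V'$, one can decide whether some isomorphism $V\to V'$ sends each $Y_i$ to a conjugate of $Y'_i$.
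\end{theorem}

We must also control heights, including those of the conjugating elements.
We record them in the action on a finite normal subgroup, so that one application of Theorem \ref{t_DG} suffices.

\begin{prop}\label{p_wh}
Let $B\leq G$ and $B'\leq G'$ be non-growing.
Given finite tuples $Y_i$ in $B$, finite tuples $Y_i'$ in $B'$ and integers $n_i$, for $1\leq i\leq r$, one can decide whether there are a height-preserving isomorphism $f:B\to B'$ and elements $u_i\in B'$ such that
\[
u_i\,f(Y_i)\,u_i^{-1}=Y_i'\quad\text{and}\quad\chi(u_i)=n_i\qquad(1\leq i\leq r).
\]
If they exist, one can find them.
\end{prop}

\begin{proof}
A solution that is known to exist can be found by search, so we only decide existence.
First check the necessary conditions that $\chi(B)=\chi(B')$, that this group contains the $n_i$, that corresponding entries of $Y_i$ and $Y_i'$ have equal heights, and that both or neither of $B,B'$ are abelian.
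After conjugating each $Y'_i$, we may assume that all $n_i$ are $0$.

If the groups are abelian, they must both be $\Z$ or both be $\Z^2$.
In the first case there is one candidate for $f$.
In the second, write $B=\gen{p}\times\gen{s}$ and $B'=\gen{p'}\times\gen{s'}$ with $p,p'\in F$.
The candidates are $p\mapsto p'^{\pm1}$, $s\mapsto s'p'^{\,j}$, and the conditions are linear equations in $j$.

Assume that the groups are non-abelian.
Their centers then meet $F$ trivially, so a central element is determined by its height.
Choose central elements $z\in B$ and $z'\in B'$ of the same height $k\geq2$.
Every height-preserving isomorphism sends $z$ to $z'$.
The group $Q=B/\gen{z}$ contains $B\cap F$ with finite index, so it is virtually free.
The height induces $\bar\chi:Q\to\Z/k\Z$, and $b\mapsto(\bar b,\chi(b))$ identifies $B$ with
\[
\{(q,n)\in Q\times\Z : \bar\chi(q)\equiv n \bmod k\}.
\]
The same holds for $Q'=B'/\gen{z'}$.
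Our problem is therefore equivalent to finding an isomorphism $\bar f:Q\to Q'$ preserving $\bar\chi$, and elements $\bar u_i\in\ker\bar\chi$ conjugating $\bar f(\bar Y_i)$ to $\bar Y_i'$.
Indeed, such data lift to $f=\bar f\times\mathrm{id}$ and $u_i=(\bar u_i,0)$.

Let $\gen{\mu}$ be cyclic of order $2^k-1$.
The automorphism $\mu\mapsto\mu^2$ has order $k$, so it defines a faithful action of $\Z/k\Z$.
Let $Q$ and $Q'$ act through $\bar\chi$, and form the virtually free groups $V=\gen{\mu}\rtimes Q$ and $V'=\gen{\mu}\rtimes Q'$.
Apply Theorem \ref{t_DG} to the tuples
\[
(\mu),\ (\mu,\bar Y_1),\dots,(\mu,\bar Y_r)\qquad\text{and}\qquad(\mu),\ (\mu,\bar Y'_1),\dots,(\mu,\bar Y'_r).
\]
If $\bar f$ and the $\bar u_i$ exist, then $\mathrm{id}\rtimes\bar f$ matches these tuples up to conjugacy.
Conversely, an isomorphism $V\to V'$ that matches them may be conjugated so as to fix $\mu$.
It then induces an isomorphism $\bar f:Q\to Q'$, which preserves $\bar\chi$ because the action is faithful.
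The elements conjugating the other tuples commute with $\mu$, so their images $\bar u_i\in Q'$ lie in $\ker\bar\chi$.
\end{proof}

\section{Conjugacy problem}\label{s_conj}

An isomorphism $G\to G'$ sends a non-cyclic black group to a parabolic subgroup, by Lemma \ref{l_periph}(1).
To arrange the same for the cyclic ones, we use a fixed point argument of the kind familiar from Nielsen theory.
It allows us to work without any decomposition of $G'$.

\begin{lem}\label{l_cyclic}
Given $k>0$, one can compute $L$ with the following property.
If $G$ splits non-trivially over $\gen{c}$ and $\chi(c)=k$, then $c$ is conjugate to $wt^k$ for some $w\in F$ of length at most $L$.
\end{lem}

\begin{proof}
Let $T$ be the Cayley tree of $F$.
Define $h:T\to T$ by $h(x)=cxt^{-k}$ on vertices, and extend linearly over edges.
Since $x^{-1}cx=(x^{-1}h(x))\,t^k$, we need a vertex $x$ with $d(x,h(x))\leq L$.

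The map $h$ is $\varphi^k$ followed by a left translation.
It is therefore a quasi-isometry with computable constants that do not depend on $c$.
It extends continuously to $T\cup\partial F$, and the extension is bijective on $\partial F$.
By the Morse lemma we can compute $L\geq1$ such that $h$ is $L$-Lipschitz and maps each line $(\xi,\eta)$ into the $L$-neighborhood of $(h\xi,h\eta)$.

We claim that $\partial F$ is the disjoint union of two non-empty, clopen, $h$-invariant sets.
Let $e$ be an edge with stabilizer $\gen{c}$ in the Bass--Serre tree of the one-edge splitting, and let $v$ be a vertex of that tree.
Color each $x\in F$ according to the side of $e$ that contains $xv$.
As $k\neq0$, the group $F$ acts with trivial edge stabilizers.
So, for any vertex $v'$, the edge $e$ separates $xv$ from $xv'$ for only finitely many $x\in F$.
Taking $v'=av$ for each generator $a$ of $F$, we see that the coloring extends to a locally constant coloring of $\partial F$.
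Taking $v'=t^{-k}v$, and noting that $c$ preserves the sides of $e$, we see that $h$ preserves the coloring of $\partial F$.
Finally, a vertex fixed by $F$ would be unique, hence fixed by $G$.
So some $y\in F$ has an axis, and after conjugating $y$ in $G$ this axis contains $e$.
Then $y^{+\infty}$ and $y^{-\infty}$ have different colors, which proves the claim.

The space $T\cup\partial F$ is a dendrite, so $h$ has a fixed point $\xi$ in it.
If $\xi\in T$, take for $x$ a nearest vertex.
Otherwise, let $A\subset\partial F$ be the color class not containing $\xi$.
It is closed and infinite, so the lines from $\xi$ to $A$ intersect in a ray $(\xi,x]$, and $x$ is the median of $\xi$ and two points $\alpha,\beta\in A$.
Since $h(\xi)=\xi$ and $h(A)=A$, the point $h(x)$ is within $L$ of each of the lines
\[
(\xi,\alpha),\qquad(\xi,\beta),\qquad(h\alpha,h\beta).
\]
Each component of $T\setminus\{x\}$ is missed by one of these lines: the one toward $\xi$ by the third line, and any other by one of the first two.
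Hence $d(x,h(x))\leq L$.
\end{proof}

\begin{theorem}\label{t_conj}
There is an algorithm that, given $[\varphi],[\varphi']\in\mathcal A$, decides whether they are conjugate in $\out(F)$.
\end{theorem}

\begin{proof}
We decide whether there is a height-preserving isomorphism $G\to G'$.

\paragraph{First step: the lists.}
Enumerate the decompositions of $G$, and run the following on all of them in parallel.

For each cyclic black vertex, choose an incident edge and the generator $c$ of positive height of its group.
By the last two conditions in the definition of a decomposition, $G$ splits non-trivially over $\gen{c}$.
Lemma \ref{l_cyclic}, applied to $G'$, gives finitely many elements of positive height such that every height-preserving isomorphism sends each $c$ to a conjugate of one of them.
Find a peripheral family $\mathcal P'$ of $G'$ in which all these elements are parabolic.
By Lemma \ref{l_periph}(1), every height-preserving isomorphism maps each black group onto a conjugate of a member of $\mathcal P'$.
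In particular, it maps edge groups to parabolic subgroups.
Now start the procedure of Theorem \ref{t_lists} on each white group $G_w=\gen{S_w}$, with its incident edge groups and $\mathcal P'$.

By Proposition \ref{p_exists}, there is a decomposition for which all these procedures stop.
Fix the first one found, with its family $\mathcal P'$ and its lists $\mathcal L_w$.

\paragraph{Second step: patterns.}
Fix a base vertex.
The elements of $G$ are the products $x_0t_{e_1}^{\epsilon_1}x_1\cdots t_{e_n}^{\epsilon_n}x_n$ read along closed paths at this vertex.
Here $x_i$ lies in the group of the $i$-th vertex visited, and $\epsilon_i$ is $1$ if $e_i$ is crossed from white to black and $-1$ otherwise.
Consider homomorphisms $f_v:G_v\to G'$ and elements $g_e\in G'$ such that, for each edge $e$ from $w$ to $b$,
\begin{equation}\label{e_edge}
f_w(Y_e)=g_e\,f_b(t_e^{-1}Y_et_e)\,g_e^{-1},
\end{equation}
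where $Y_e$ is a tuple of words in $S_w$ generating $C_e$.
By Bass--Serre theory, replacing each $x_i$ by its image and each $t_e$ by $g_e$ defines a homomorphism $f:G\to G'$, and every homomorphism arises in this way.
Conjugating one $f_v$, and adjusting the adjacent $g_e$ accordingly, changes $f$ at most by a conjugation.
The map $f$ preserves height if and only if every $f_v$ does and
\begin{equation}\label{e_cycle}
\sum_i\epsilon_i\,\chi(g_{e_i})=\sum_i\epsilon_i\,\chi(t_{e_i})
\end{equation}
for each cycle in a basis of cycles of the graph.

A \emph{pattern} is a choice of a member of $\mathcal L_w$ for each white vertex $w$, and of a group $B'_b\in\mathcal P'$ for each black vertex $b$.
A \emph{realization} of the pattern is a height-preserving $f$ as above in which each $f_w$ extends the chosen map and each $f_b$ is an isomorphism onto $B'_b$.
There are finitely many patterns.
By the first step, every height-preserving isomorphism is conjugate to a realization of one of them.

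Fix a pattern, and write $f_w$ for the chosen maps, evaluated on words in $S_w$.
Using Lemma \ref{l_periph}(2), discard the pattern unless each tuple $f_w(Y_e)$ is non-trivial and conjugate into the corresponding $B'_b$.
This does not discard the pattern of an isomorphism.
Find $a_e\in G'$ with $a_e^{-1}f_w(Y_e)a_e\subset B'_b$.
By \eqref{e_edge} and malnormality, every realization has $g_e=a_eu_e$ with $u_e\in B'_b$.

In the products that describe $f(G)$, each $u_e$ is next to an arbitrary element of $f_b(G_b)=B'_b$, which absorbs it.
So all realizations of a pattern have the same image.
A height-preserving surjection $G\to G'$ is an isomorphism.
Hence \emph{if one realization of a pattern is an isomorphism, then all of them are.}

\paragraph{Third step: one candidate for each pattern.}
We look for height-preserving isomorphisms $f_b:G_b\to B'_b$ and elements $u_e$ satisfying \eqref{e_edge} and \eqref{e_cycle}.
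Choose $k>0$ such that every member of $\mathcal P'$ has a central element of height $k$.
Multiplying $u_e$ by a power of this element preserves \eqref{e_edge} and changes $\chi(u_e)$ by an arbitrary multiple of $k$.
It therefore suffices to run through all choices of $n_e\in\{0,\dots,k-1\}$, one for each edge, and to answer two questions.
\begin{itemize}
\item Can \eqref{e_edge} be solved with $\chi(u_e)=n_e$? This is Proposition \ref{p_wh}, applied at each black vertex to the tuples $t_e^{-1}Y_et_e$ and $a_e^{-1}f_w(Y_e)a_e$.
\item Can \eqref{e_cycle} be solved with $\chi(g_e)=\chi(a_e)+n_e+kj_e$? This is a linear system in the integers $j_e$.
\end{itemize}
If both answers are positive for some choice, compute one solution.
Substitute it into fixed expressions of the generators of $G$ as products along closed paths.
Then test, as in Section \ref{ss_mt}, whether the result defines a height-preserving isomorphism.
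Because of this test, we never need to check that the maps $f_w$ are homomorphisms.

\paragraph{Conclusion.}
If some test succeeds, then $[\varphi]$ and $[\varphi']$ are conjugate.
Conversely, suppose that they are conjugate, so that some pattern is realized by an isomorphism.
For this pattern the $f_w$ are height-preserving homomorphisms, and \eqref{e_edge} and \eqref{e_cycle} have a solution.
The third step therefore produces a realization.
By the second step it is an isomorphism, and the test succeeds.
\end{proof}

The decomposition found in the first step need not be the JSJ decomposition, and no uniqueness property of splittings is used.
Since the search stops by compactness, the argument gives no explicit bound on the running time.

\end{document}
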